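\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline L}
\newcommand{\ab}{\underline\alpha}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Large Yang-Mills fields on the Schwarzschild black hole]
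{Large spherically symmetric $SU(2)$ Yang-Mills fields on the Schwarzschild black hole: the sharp energy threshold and decay towards every final state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the smallness assumption from the decay theorem of Ghanem and H\"afner for spherically symmetric $SU(2)$ Yang-Mills fields outside a Schwarzschild black hole. We first prove, without the purely magnetic Ansatz, that their Morawetz estimate holds below an explicit energy, at which it fails. We then show that every purely magnetic solution which is smooth up to the horizon and null infinity converges to a stationary solution with error $O(v^{-4})$ for bounded $r$, whatever its energy and its limit. The exponent is optimal. We compute the leading term for flat and for unstable non-abelian limits. If the limit is the abelian monopole, the convergence is faster than any power of time.
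\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}

This paper concerns the long time behaviour of spherically symmetric $SU(2)$ Yang-Mills fields outside a Schwarzschild black hole of mass $m$. Under the purely magnetic Ansatz such a field is described by a real solution of
\begin{equation}\label{YM}
\pa_t^2W-\pa_x^2W+\frac{1-2m/r}{r^2}\,W(W^2-1)=0,
\end{equation}
where $x$ is the tortoise coordinate. Ghanem and H\"afner \cite[Theorem 3]{GH} proved that solutions of sufficiently small energy satisfy a Morawetz estimate. They deduced that the local energy is $O(t^{-1})$, and that the middle components of the curvature are $O(v^{-1/2})$ up to the horizon. Some restriction is needed. Besides the flat solutions $W=\pm1$, the equation has the stationary solution $W=0$, which is the abelian monopole, and infinitely many unstable non-constant ones \cite{BRZ,HH}. We determine how large the energy may be in their theorem, and what replaces the theorem at higher energies.

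Bizo\'n, Chmaj and Rostworowski \cite{BCR} predicted, by heuristic arguments and numerically, that small solutions decay like $t^{-4}$. This is one power slower than Price's law for the linearized equation, for which see \cite{MZ}. Large solutions, including some which approach an unstable stationary solution, were computed in \cite{BRZ}. The link between tails and expansions at null infinity was established for linear waves by Angelopoulos, Aretakis and Gajic \cite{AAG}. Luk and Oh \cite{LO} extended it to a wide class of nonlinear equations, assuming weak decay of the solution and invertibility of the stationary operator; see also \cite{GK}. Our formula for the coefficient of the tail is an instance of their principle.

For large solutions of \eqref{YM} no decay rate is given in advance, and the limit may be unstable. The monopole is the most delicate limit. Its linearized potential behaves like $-r^{-2}$, below the Hardy threshold $-\frac14r^{-2}$ and outside the range treated in \cite{Ga}, so it has infinitely many growing modes. We show that a solution which avoids all of them has no polynomial tail at all.

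Several of our tools are known. The two multipliers of Section \ref{sec:mult} are those of \cite{GH}, the second in a gauge invariant form. The use of $x$ as an evolution variable to prove convergence to stationary states is due to Komech \cite{Ko}. The red-shift and $r^p$-weighted identities are due to Dafermos and Rodnianski \cite{DR1,DR2}. We obtain rates from compactness arguments and Liouville theorems, as is customary for weighted elliptic estimates.

\subsection{The exterior of the Schwarzschild black hole}

By scaling we take $2m=1$; for general $m$, energies are divided by $2m$. The metric is $N(-dt^2+dx^2)+r^2d\sigma^2$, where
\[
\rho=\frac1r,\qquad N=1-\rho,\qquad x=r+\log(r-1).
\]
A dot denotes $\pa_t$ and a prime $\pa_x$. We put
\[
P=\rho^2(1-\rho)=-\rho',\qquad V=P'/P=\rho(3\rho-2).
\]
Then $V'=P(2-6\rho)$ and $\int_{-\infty}^xP=N$. Both $N$ and $P$ are comparable to $e^x$ as $x\to-\infty$. Let
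\[
u=t-x,\qquad v=t+x,\qquad L=\pa_t+\pa_x,\qquad \Lb=\pa_t-\pa_x .
\]
The integral curves of $L$ and $\Lb$ are the outgoing and ingoing rays. We take $\pa_r=-N^{-1}\Lb$ at fixed $v$ and $\pa_\rho=-P^{-1}L$ at fixed $u$, and we write $W^{(j)}=\pa_\rho^jW$.

\subsection{The spherically symmetric Yang-Mills equations}

Let $\tau_1,\tau_2,\tau_3$ be a basis of $su(2)$ with $[\tau_1,\tau_2]=\tau_3$ and cyclically. The general spherically symmetric potential \cite[Section 1.3]{GH} is
\[
(a_tdt+a_xdx+\cos\theta\,d\phi)\tau_3-(\Re W\,\tau_1+\Im W\,\tau_2)d\theta
+(\Im W\,\tau_1-\Re W\,\tau_2)\sin\theta\,d\phi ,
\]
with $W(t,x)$ complex and $a_t,a_x$ real. Define $D=\pa+ia$ and
\[
\alpha=D_LW,\qquad \ab=D_{\Lb}W,\qquad PQ=\pa_xa_t-\pa_ta_x,\qquad \Phi=|W|^2-1+iQ .
\]
The extreme components of the curvature are given by $\alpha/r$ and $\ab/(Nr)$, and the middle components by $\Phi/r^2$. The Yang-Mills and Bianchi equations read
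\begin{equation}\label{sys}
D_{\Lb}\alpha=-P\Phi W,\quad D_L\ab=-P\bar\Phi W,\quad L\Phi=2\bar W\alpha,\quad \Lb\bar\Phi=2\bar W\ab .
\end{equation}
The purely magnetic Ansatz is $a=0$ with $W$ real. It reduces \eqref{sys} to \eqref{YM}.

\subsection{The initial data}

We consider smooth data on $t=0$ which satisfy the constraint and have finite energy
\[
\cE=\int_\R\be\,dx,\qquad \be=\tfrac12\big(|\alpha|^2+|\ab|^2+P|\Phi|^2\big).
\]
Smooth Yang-Mills data on a globally hyperbolic four-dimensional space-time have a global smooth development \cite{CS}. For the optimal rates we also need regularity at the two ends.

\begin{definition}
A smooth finite energy solution of \eqref{YM} is \emph{regular} if it is a smooth function of $(v,r)$ up to $r=1$ for large $v$, and if on some cone $u=u_0$ it is a smooth function of $\rho$ up to $\rho=0$.
\end{definition}

All smooth purely magnetic data with compactly supported curvature, of any size, give regular solutions. Indeed, such data extend through the bifurcation sphere, and $W$ is constant near spatial infinity.

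\subsection{Stationary solutions}

Let $\cS$ be the set of real finite energy solutions of $S''=PS(S^2-1)$. It contains $\pm1$, the monopole $0$, which has energy $\frac12$, and the explicit solution (see \cite{BRZ})
\[
S_1=\frac{c-r}{r+3(c-1)},\qquad c=\frac{3+\sqrt3}2 .
\]
An integration by parts gives $\cE(S)=\frac12\int_0^1(1-S^4)\,d\rho$, and hence
\begin{equation}\label{Estar}
E_*:=\cE(S_1)=\frac{16-8\sqrt3}9+\frac4{27}\log\frac{5+3\sqrt3}2\approx0.4795 .
\end{equation}
The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{stat}
Let $S\in\cS\setminus\{0\}$.
\begin{enumerate}
\item We have $|S|\le1$ and $S'=O(P)$. Moreover $S$ is a $C^2$ function of $\rho$ up to $\rho=0$, where it equals $\pm1$.
\item The solutions of $\xi''=P(3S^2-1)\xi$ which are bounded as $x\to-\infty$ are the multiples of a function $\xi_S$ with $\xi_S\sim r^2$ and $\xi_S'\sim2r$ as $r\to\infty$. For $S=\pm1$ we have $\xi_S=r^2$.
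\item $S$ is isolated in $\cS$ for locally uniform convergence.
\item If $S\ne\pm1$, then $\cE(S)\ge E_*$.
\end{enumerate}
\end{proposition}

\subsection{Energy estimates}

For every real function $g$, the equations \eqref{sys} give
\begin{align}
\Lb(g|\alpha|^2)+\tfrac12L(gP|\Phi|^2)&=(\Lb g)|\alpha|^2+\tfrac12L(gP)|\Phi|^2,\label{I}\\
L(g|\ab|^2)+\tfrac12\Lb(gP|\Phi|^2)&=(Lg)|\ab|^2+\tfrac12\Lb(gP)|\Phi|^2.\label{II}
\end{align}
The choice $g=1$ shows that $\cE$ is conserved. We also use the conformal and red-shift energies
\begin{align*}
E^K(t)&=\int_\R\Big(v^2|\alpha|^2+u^2|\ab|^2+\frac{u^2+v^2}2P|\Phi|^2\Big)dx,\\
E^\#&=\int_{-\infty}^0\big(P^{-1}|\ab|^2+|\Phi|^2\big)(0,x)\,dx ,
\end{align*}
which are controlled by the corresponding energies of \cite{GH}.

\subsection{Main results}

The first theorem does not use the magnetic Ansatz.

\begin{theorem}\label{th1}
Let $E<E_*$. Every smooth solution of \eqref{sys} with $\cE\le E$ satisfies
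\begin{equation}\label{Mor}
\int_\R\int_\R\Big(P|\alpha|^2+P|\ab|^2+\frac Pr|\Phi|^2\Big)dx\,dt\le C(E)\,\cE
\end{equation}
and, for $t>0$,
\begin{equation}\label{LED}
\int_{|x|\le t/2}\be(t,x)\,dx\le C(E)\,\frac{\cE+E^K(0)}{t^2}.
\end{equation}
If $E^K(0)+E^\#<\infty$, then $|\Phi|/r^2\les v^{-1}$ for $t\ge0$ and $v\ge1$, uniformly up to the horizon. The threshold is sharp: \eqref{Mor} and \eqref{LED} fail for $S_1$, which has energy $E_*$.
\end{theorem}

The second theorem assumes nothing about the energy or the final state.

\begin{theorem}\label{th2}
Let $W$ be a regular solution of \eqref{YM}, and put $\tau=\min(u,v)$. There is $S\in\cS$ such that, for large $\tau$ and all $r\ge1$,
\begin{equation}\label{rate}
|W-S|\les\frac{r^2}{\tau^2v^2},\quad |L(W-S)|\les\frac r{\tau v^3},\quad
\frac{|\Lb(W-S)|}N\les\frac r{\tau^3v}.
\end{equation}
More precisely, the following holds uniformly in $r\ge1$ as $\tau\to\infty$.
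\begin{enumerate}
\item If $S\neq0$, then
\[
W-S=\frac{\kappa\,\xi_S+o(r^2)}{\tau^2v^2},\qquad
\kappa=\frac83\lim_{u\to\infty}\pa_\rho^2(W-S)\big|_{\rho=0}.
\]
\item If $S=0$, then $|W|+r^2|LW|+N^{-1}|\Lb W|=O(\tau^{-p})$ for every $p$.
\end{enumerate}
\end{theorem}

Thus every component of the curvature converges with error $O(v^{-4})$ where $r$ is bounded, horizon included. If $\cE<E_*$, then $S=\pm1$ and the limit curvature is zero. The exponent cannot be improved, even for the small data of \cite{GH}.

\begin{theorem}\label{th3}
Let $W$ be a solution of \eqref{YM} with data in $(1,0)+C_0^\infty\times C_0^\infty$ and with limit $\pm1$. There are perturbations of the data in $C_0^\infty\times C_0^\infty$, arbitrarily small in any given Sobolev norm, whose solutions have the same limit and $\kappa\ne0$.
\end{theorem}

\begin{remark}
The constants in Theorem \ref{th2} depend on the solution. We do not prove that $\kappa\neq0$ occurs for non-constant $S$. Nor do we give rates outside the magnetic Ansatz when $\cE\ge E_*$.
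\end{remark}

\section{Proof of the Morawetz estimate \eqref{Mor}}

In this section $\cE\le E$, and constants may depend on $E$. We assume $E<E_*$ only in Section \ref{sec:mult}. At each time, $|\Phi|\les1$ somewhere in $0\le x\le1$. Since $\big||W|'\big|\le|D_xW|$ and $|Q'|\le2|W||D_tW|$, it follows that
\begin{equation}\label{apriori}
|W|^2+|\Phi|\les1+|x| .
\end{equation}

\subsection{An estimate starting from the horizon}

We choose the gauge $a_x=0$, $a_t=A:=\int_{-\infty}^xPQ\,dy$. Then
\begin{gather*}
\ddot W-W''=F_1+F_2,\\
F_1=-2iA\dot W-i\dot AW,\qquad F_2=\big(A^2-P(|W|^2-1)\big)W,\\
\dot Q=2\Im(\bar WW'),\qquad Q'=2A|W|^2+2\Im(\bar W\dot W).
\end{gather*}
Put $G=-\int_{-\infty}^xF_2\,dy$ and $Y=W'-G$.

\begin{lemma}\label{side}
For every $X$ we have $\sup_{x\le X}\int_\R(|\dot W|^2+|Y|^2)\,dt\le C(E,X)\,\cE$.
\end{lemma}

\begin{proof}
Let $x\le X$. By \eqref{apriori} and the energy bound, $A$, $\dot A$, $G$ and $P\Phi W$ are $O(e^{3x/4})$. By \eqref{sys}, $\alpha$ has a limit $\alpha_0(v)$ as $x\to-\infty$ at fixed $v$, and $\ab$ has a limit $\ab_0(u)$ at fixed $u$. Fatou's lemma on the slices $t\to\pm\infty$ gives $\|\alpha_0\|_{L^2}^2,\|\ab_0\|_{L^2}^2\le2\cE$. Moreover
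\[
|\dot W|+|Y|\les1+|\alpha_0(t+x)|+|\ab_0(t-x)| .
\]
Let $\|f\|=\|e^{-\delta|t|}f\|_{L^2(dt)}$ with $0<\delta\le\frac18$. Then $M(x)=\sup_{y\le x}(\|\dot W(y)\|+\|Y(y)\|)$ is finite. The constants below do not depend on $\delta$.

Integration along an ingoing ray gives
\[
(\dot W+Y)(t,x)=\alpha_0(t+x)-\int_{-\infty}^x\big[(F_1+F_2)(t+x-y,y)-F_2(t,y)\big]dy .
\]
The outgoing ray gives a similar formula for $\dot W-Y$. Hence
\[
\|\dot W(x)\|+\|Y(x)\|\les\sqrt\cE+\int_{-\infty}^xe^{(x-y)/8}\big(\|F_1(y)\|+(x-y)\|\dot F_2(y)\|\big)dy .
\]
Since $\bar WF_2$ is real, $\Im(\bar WG)'=\Im(\bar YG)$, and so
\[
\dot Q=2\Im(\bar WY)+2\int_{-\infty}^x\Im(\bar YG)\,dy .
\]
This gives in turn $\|\dot Q\|\les(1+|x|)^{1/2}M$, $\|\dot A\|\les e^{3x/4}M$ and $\|F_1\|+\|\dot F_2\|\les e^{x/2}M$. Therefore $M(x)\les\sqrt\cE+\int_{-\infty}^xe^{y/4}M(y)\,dy$. We apply Gronwall's lemma and let $\delta\to0$.
\end{proof}

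\subsection{Approach to the stationary solutions}

Put $d_X(t)=\int_{-X}^X(|\dot W|^2+|Y|^2)\,dx$. By Lemma \ref{side}, $\int_\R d_X\,dt\le C(E,X)\,\cE$.

\begin{lemma}\label{comp}
Consider a sequence of solutions with $\cE\le E$, and times $t_n$ such that $d_X(t_n)\to0$ for every $X$. Along a subsequence, $(W,Q)(t_n)$ converges locally uniformly. The limit is $(0,q)$ with $q$ constant, or $(e^{i\vartheta}S,0)$ with $\vartheta$ constant and $S\in\cS$. Its energy, $\frac12(1+q^2)$ or $\cE(S)$, is at most $E$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1_{loc}$. By \eqref{apriori} and dominated convergence, a limit satisfies
\[
W''=\big(P(|W|^2-1)-A^2\big)W,\qquad A'=PQ,\qquad Q'=2A|W|^2,
\]
with $W',A=O(e^{3x/4})$ at $-\infty$. Also $\int(|W'|^2+A^2|W|^2+\frac P2|\Phi|^2)\le E$.

We have $(AQ)'=PQ^2+2A^2|W|^2\ge0$. Hence $AQ\ge0$ and $A^2$ is nondecreasing. Suppose that $A\not\equiv0$. Then $A^2$ is bounded below and $W\in H^1$ near $+\infty$. There the integrable function $J=|W'|^2+A^2|W|^2$ satisfies $J'\ge-CPJ$. This forces $J=0$, so $W\equiv0$ and $Q$ is constant.

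If $A\equiv0$, then $Q=0$. The functions $\Re W$ and $\Im W$ solve the same real linear equation, and their Wronskian vanishes. So $W=e^{i\vartheta}S$.
\end{proof}

\begin{corollary}\label{conv}
For every smooth finite energy solution of \eqref{YM} there is $S\in\cS$ such that $W(t)\to S$ locally uniformly as $t\to\infty$.
\end{corollary}

\begin{proof}
By the energy bound, $t\mapsto W(t)$ is uniformly continuous and has relatively compact range in $C_{loc}(\R)$. Each $d_X$ is integrable. Given $t_n\to\infty$, we can therefore find $t_n'$ with $t_n'-t_n\to0$ and $d_X(t_n')\to0$ for all $X$. So the limit set lies in $\cS$. It is connected, hence a point by Proposition \ref{stat}(3).
\end{proof}

\subsection{The multipliers and the end of the proof}\label{sec:mult}

Let $f=\frac23-\rho$ and $0\le h\in C_0^\infty(\R)$. Define
\begin{align*}
J^0&=f(|\ab|^2-|\alpha|^2)-h\,\pa_t|\Phi|^2,\\
J^1&=f(|\ab|^2+|\alpha|^2-P|\Phi|^2)+h\,\pa_x|\Phi|^2-h'|\Phi|^2 .
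\end{align*}
Then $|J^0|+|J^1|\les\be$. From \eqref{sys} we get
\[
\Lb L|\Phi|^2=8\Re(\bar W^2\alpha\ab)+4\Re(\bar\Phi\,\overline{\ab}\,\alpha)-4P|W|^2|\Phi|^2 .
\]
Together with \eqref{I} and \eqref{II}, this gives
\begin{multline*}
\pa_tJ^0+\pa_xJ^1\ge\big(P-4h|W|^2-2h|\Phi|\big)(|\alpha|^2+|\ab|^2)\\
+\big(-(fP)'+4Ph|W|^2-h''\big)|\Phi|^2 .
\end{multline*}
Take $h=\frac14P\tilde\chi$ with $\tilde\chi=(1-\delta)\chi(x/\ell)$. Here $0\le\chi\le1$ is supported in $(-\frac12,\frac12)$ and equals $1$ near $0$. Then
\[
P^{-1}\big(-(fP)'+4Ph-h''\big)=\tilde\chi\,U_1+(1-\tilde\chi)U_0+O(\rho/\ell),
\]
where
\[
U_0=3\rho(\tfrac23-\rho)^2-P,\qquad U_1=\tfrac1{12}\rho^4(16r^3-66r^2+96r-45).
\]
The cubic is increasing and equals $1$ at $r=1$, so $U_1\gtrsim\rho$. Also $|U_0|\les\rho$, and $U_0\gtrsim\rho$ for large $|x|$. We fix $\delta$ small and $\ell$ large, so that the whole expression is $\gtrsim\rho$.

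Let $\bm$ be the integrand in \eqref{Mor}. Let $\cB$ be the set of times at which $\sup_{\operatorname{supp}h}|\Phi|$ exceeds a small fixed constant. Since $\big||W|^2-1\big|\le|\Phi|$, we obtain, for some $c>0$,
\begin{equation}\label{div}
\pa_tJ^0+\pa_xJ^1\ge c\,\bm-C\,\mathbf 1_{\cB}(t)\,\be .
\end{equation}
Now let $E<E_*$. As $E_*<\frac12$, Proposition \ref{stat}(4) shows that $\Phi=0$ for every limit in Lemma \ref{comp}. Hence there are $X$ and $\delta_1>0$, depending only on $E$, such that $d_X\ge\delta_1$ on $\cB$. Thus $|\cB|\le C(E)$. Integrating \eqref{div} proves \eqref{Mor}. \qed

\section{The proof of local energy decay}

\subsection{The conformal energy}

Add \eqref{I} with $g=v^2$ to \eqref{II} with $g=u^2$. The right hand side is $2tP(2+xV)|\Phi|^2$, and $2+xV\le0$ outside a compact interval $[-x_2,x_2]$. Thus, for $T\ge T_0\ge0$,
\[
E^K(T)\le E^K(T_0)+C\int_{T_0}^T\int_{-x_2}^{x_2}t\,\bm\,dx\,dt .
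\]
Multiply \eqref{div} by $t\chi(x/t)$, whose derivatives are bounded, and use $\int_{|x|\le t/2}\be\les E^K(t)/t^2$. For $T_0$ large we get
\[
E^K(T)\les E^K(T_0)+\frac{E^K(T)}T+\int_{T_0}^T\Big(\frac1{t^2}+\frac{\mathbf 1_{\cB}(t)}t\Big)E^K(t)\,dt .
\]
We fix $T_0=T_0(E)$ so large that the second term can be absorbed. Gronwall's lemma then gives $E^K(t)\les\cE+E^K(0)$ for all $t\ge0$. This proves \eqref{LED}.

\subsection{Decay for the middle components}

Fix $x_0<0$ such that $V\ge\frac12$ for $x\le x_0$. If $x_0\le x\le t/2-1$, the Sobolev inequality on $[x,x+1]$, the bound on $E^K$ and \eqref{apriori} give $|\Phi|\les r/t$. If $x\ge\max(x_0,t/2-1)$, then $|\Phi|\les r\les r^2/v$.

Near the horizon we use \eqref{II} with $g=e^{v/4}/P$, for which the right hand side is nonpositive when $x\le x_0$. Let $J(v)=\int_{-\infty}^{x_0}P^{-1}|\ab|^2dx$, taken along the ingoing ray. Then
\begin{equation}\label{red}
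e^{v/4}J(v)\les E^\#+\int_0^{v-x_0}e^{t/4}|\Phi(t,x_0)|^2dt .
\end{equation}
So $J(v)\les v^{-2}$. Along the ray we have $\int|\ab|\,dx\le J^{1/2}$. Hence $W$ is bounded there, and the last equation in \eqref{sys} gives $|\Phi|\les v^{-1}$. This completes the proof of Theorem \ref{th1}. \qed

\section{A priori estimates for regular solutions}\label{sec:reg}

From now on $W$ is a regular solution of \eqref{YM}, and $S$ is its limit from Corollary \ref{conv}. Put $\Psi=(L-V)LW=P^2W^{(2)}$. Differentiating \eqref{YM} gives
\begin{equation}\label{transp}
\Lb\alpha=L\ab=-P\Phi W,\qquad \Lb\Psi=-3P(\Phi+2\rho)\alpha,
\end{equation}
and, for $j\ge1$,
\begin{equation}\label{hier}
(\Lb+jP_\rho)W^{(j)}=\pa_\rho^{j-1}(\Phi W)-\tbinom j2P_{\rho\rho}W^{(j-1)}-\tbinom j3P_{\rho\rho\rho}W^{(j-2)} .
\end{equation}
Let $x_1>0$ be any number such that $P_\rho=-V\ge2/x$ for $x\ge x_1$. Put $I_2(u)=\int_{x_1}^\infty P^{-1}\alpha^2dx$, taken along the outgoing ray.

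\begin{lemma}\label{mono}
\begin{enumerate}
\item For $x\ge x_1$ and $u$ in a bounded subset of $[u_0,\infty)$, all the $W^{(j)}$ are bounded. The radiation field $\zeta(u)=W|_{\rho=0}$ satisfies
\[
I_2(u)+\int_{u_0}^u(\zeta^2-1)^2\les1+u-u_0 .
\]
\item Let $u_1\ge u_0$, and suppose that $|\Phi|\le\epsilon$ on $\{x=x_1,\ u\ge u_1\}$. Along the ingoing ray from the cone $u=u_1$ to any later point with $x\ge x_1$,
\[
\int_x^{(v-u_1)/2}\frac{\Phi^2}{y^2}\,dy\le\frac{\epsilon^2}x+\frac{2I_2(u_1)}{x^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $g=1/P$ the right hand side of \eqref{I} is nonpositive. On $x=x_1$ the boundary term in $\alpha$ has the good sign and $\Phi$ is bounded. This bounds $I_2$, and also $\int\Phi^2du$ on each ingoing ray. So $W$ is bounded on bounded $u$-intervals, and \eqref{hier} bounds the $W^{(j)}$ by induction.

(2) Let $v_1$ be the value of $v$ on the ray, and take $g=(v_1-u)^{-2}/P$ in \eqref{I}. Then $L(gP)=0$. For $v\le v_1$ and $x\ge x_1$,
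\[
\frac{\Lb g}g=\frac4{v_1-u}+V\le\frac2x+V\le0 .
\]
Integrate over the part of $\{u\ge u_1,\ x\ge x_1\}$ in the past of the point $(u,v_1)$, and drop the terms with the good sign. We get
\[
\int_{u_1}^u\frac{\Phi^2(u',v_1)}{(v_1-u')^2}\,du'\le\frac{\epsilon^2}{v_1-u}+\frac{4I_2(u_1)}{(v_1-u_1)^2},
\]
which implies the claim.
\end{proof}

After a time translation we may assume that $u_0=1$, and that $W$ is smooth up to the horizon for $v\ge1$.

\begin{lemma}\label{bounds}
For $u,v\ge1$ we have
\[
|W|\les\log(2r),\qquad|\alpha|\les\rho,\qquad|\ab|\les N,\qquad|\Psi|\les1 .
\]
The function $W-S$ and its derivatives along $L$ and $\Lb$ tend to $0$ as $v\to\infty$, uniformly for bounded $r$.
\end{lemma}

\begin{proof}
The estimate \eqref{red} also holds with the ray $v=1$ as initial surface and $J(1)$ in place of $E^\#$. With \eqref{apriori}, it shows that $W$ is bounded for bounded $r$. We have $|\Phi W|\les1+\Phi^2$. Integrating \eqref{transp} along ingoing rays and using Lemma \ref{mono}(2), we obtain the bounds on $\alpha$ and then on $\Psi$. Integration along outgoing rays gives those on $W$ and $\ab$.

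As $\pa_rW$ is bounded, the convergence of $W$ extends to the horizon. The convergence of $LW$ follows by interpolation with the bound on $L^2W$, and that of $\Lb W$ from \eqref{transp}.
\end{proof}

Given a large $X$, we redefine $\tau$ as $v-2X$ in the \emph{near zone} $x\le X$, and as $u$ in the \emph{far zone} $x\ge X$. This changes $\tau$ by a bounded amount, so it does not affect Theorem \ref{th2}. We work in $\tau\ge1$. The level sets $\Sigma_\tau$ are null. The $x$-derivative $\pa_\Sigma$ along them is $-\Lb$ in the near zone and $L$ in the far zone.

Let $\eta(\tau)=W|_{r=1}$ and $E(\tau)=\int_{\Sigma_\tau}\big((\pa_\Sigma W)^2+\frac P2\Phi^2\big)dx$. The energy identity, Lemma \ref{bounds} and dominated convergence give
\begin{equation}\label{Bondi}
\dot E=-2\dot\eta^2-2\dot\zeta^2,\qquad \lim_{\tau\to\infty}E(\tau)=\cE(S).
\end{equation}

\section{Decay towards a non-zero stationary solution}\label{sec:price}

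We prove Theorem \ref{th2} when $S\ne0$. Put $w=W-S$ and
\[
\psi=(L-V)Lw=PL(P^{-1}Lw).
\]
By \eqref{transp},
\begin{equation}\label{diff}
\begin{aligned}
\Lb Lw&=-P(W^2+WS+S^2-1)w,\\
\Lb\psi&=-3P\big((\Phi+2\rho)Lw+(W+S)S'w\big).
\end{aligned}
\end{equation}

\subsection{A Liouville theorem}

\begin{proposition}\label{Liou1}
Let $w$ solve $\Lb Lw+P(3S^2-1)w=0$ on $\R^2$, with $w$, $\pa_rw$ and $Lw$ bounded for $x\le X$. Suppose that $\psi=(L-V)Lw$ satisfies $|\psi-c|\les x^{-1/2}$ for $x\ge X$, where $c$ is a constant. Then $w=c\,\xi_S/6$.
\end{proposition}

\begin{proof}
After mollifying in $t$, we may assume that the time derivatives of $w$ satisfy the same hypotheses with $c=0$. Integration along outgoing rays shows that all these functions are bounded for bounded $r$.

Suppose first that $\dot w=0$ on the horizon. Integrating the equation along outgoing rays from $x=-\infty$ gives $|\pa_r\dot w|\les\sup|\dot w|$, the supremum being over all times and all smaller radii. By Gronwall's lemma $\dot w=0$, so $w$ is a multiple of $\xi_S$. Since $\xi_S''-V\xi_S'\to6$, the claim follows in this case.

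Suppose next that $c=0$. The linearization of \eqref{diff} gives $|\Lb\psi|\les x^{-3}|Lw|+x^{-4}|w|$. Assume $|\psi|\les x^{-j}$ with $j=\frac12$ or $\frac32$. Then $|Lw|\les x^{1-j}$ and $|w|\les x^{2-j}$, and integration along ingoing rays from $x=+\infty$ gives $|\psi|\les x^{-j-1}$. So $|\psi|\les x^{-5/2}$, $|Lw|\les x^{-3/2}$ and $w$ is bounded. The quantity
\[
E_2(\tau)=\int_{\Sigma_\tau}\big((\pa_\Sigma w)^2+P(3S^2-1)w^2\big)dx
\]
is therefore bounded, and $\dot E_2\le-2\dot w^2|_{r=1}$. Hence $\dot w|_{r=1}\in L^2(\R)$. By the first case, every limit of time translates of $w$, as the translation tends to $\pm\infty$, is zero. Dominated convergence gives $E_2(\pm\infty)=0$. Thus $\dot w|_{r=1}=0$, and $w=0$.

For general $c$, the second case applied to $\dot w$ reduces us to the first.
\end{proof}

\subsection{The two zones}

In this section $C_0$ denotes constants which depend only on $S$. Other constants may depend on $W$ and $X$, but not on the parameters $T$ and $v_1$ below.

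Let $\epsilon>0$ be small, depending only on $S$. Choose $x_1$ with $|S^2-1|(x_1)<\epsilon$, and translate time so that $|\Phi|\le\epsilon$ on $\{x=x_1,\ u\ge1\}$. By Lemmas \ref{mono} and \ref{bounds}, we can fix $X\ge\epsilon^{-2}$ such that in the far zone
\begin{equation}\label{small}
|W|\le x^{1/4},\qquad\int_x^{(v-1)/2}\frac{\Phi^2}{y^2}\,dy\le\frac{2\epsilon^2}x .
\end{equation}
Let $n(\tau)$ be the supremum of $|w|+|Lw|$ over $\Sigma_\tau\cap\{x\le X\}$. It tends to $0$. For $0<p\le4$ and $T\ge1$ we define
\[
\omega(s)=\min(s,T)^{-p},\qquad K=\sup_{\tau\ge1}\frac{n(\tau)}{\omega(\tau)}<\infty .
\]

\begin{lemma}\label{out}
Let $q\in\{0,\frac12\}$ with $p+q>3$. If $|\psi|\le Mx^{-q}\omega(v)$ in the part $v\le v_1$ of the far zone, then in the same region
\begin{align*}
|Lw|&\le C_0(M+CK)\,\omega(v)\,x^{1-q}(v/u)^{p+q-3},\\
|w|&\le C_0(M+CK)\,\omega(v)\,x^{2-q}(v/u)^{p+q-2}.
\end{align*}
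Here $C_0$ also depends on $p$.
\end{lemma}

\begin{proof}
Integrate $L(P^{-1}Lw)=\psi/P$ twice from $x=X$. Use $\omega(s)\le(v/s)^p\omega(v)$ for $s\le v$, and
\[
\int_0^x\frac{y^i\,dy}{(u+2y)^j}\le C_{ij}\,u^{i+1-j}\Big(\frac xv\Big)^{i+1}\qquad(i\ge0,\ j>i+1).
\]
The values at $x=X$ contribute $CK\omega(u)x^{-2}$ and $CK\omega(u)$. These obey the stated bounds because $ux\ge v/3$.
\end{proof}

\begin{lemma}\label{near}
Suppose that $|\psi|\le C\omega(v)(1+Kx^{-1/2})$ in the far zone, for all $T$. Then $K$ is bounded independently of $T$.
\end{lemma}

\begin{proof}
Otherwise there are $T_i$ with $K_i\to\infty$, and $\tau_i$ with $n(\tau_i)\ge\lambda_i/2$, where $\lambda_i=K_i\omega_i(\tau_i)$. As $n$ is bounded, $\tau_i\to\infty$. Hence $\lambda_i\to0$, and $\omega_i(\tau_i+s)/\omega_i(\tau_i)\to1$ locally uniformly in $s$.

In the near zone, integrating \eqref{diff} along outgoing rays gives
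\begin{equation}\label{wr}
|\pa_rw|\les e^{-\tau/2}+\int_1^\tau e^{-(\tau-s)/2}n(s)\,ds\les(1+K)\,\omega(\tau).
\end{equation}
By \eqref{diff}, the same bound holds for $\pa_rLw$, for $\psi$, and so for $L^2w$. Integration along outgoing rays extends these bounds to any bounded range of $r$.

The functions $\lambda_i^{-1}w(\cdot+\tau_i)$ and their $L$-derivatives therefore converge along a subsequence, locally uniformly up to the horizon. The limit is not zero, and it satisfies the hypotheses of Proposition \ref{Liou1} with $c=0$. This is a contradiction.
\end{proof}

\subsection{A first rate}

Take $p=\frac{11}4$ and $q=\frac12$. Let $M<\infty$ be the best constant in the hypothesis of Lemma \ref{out}. By \eqref{diff} and \eqref{small},
\[
|\Lb\psi|\le C_0(M+CK)\,\omega(v)\big[x^{-3/2}|\Phi|(v/u)^{1/4}+x^{-9/4}(v/u)^{5/4}\big].
\]
We integrate along the ingoing ray from the cone $u=1$, where $|\psi|\les v^{-4}$. On this ray, \eqref{small} and a dyadic decomposition give $\int\Phi^2y^{-3/2}dy\le C_0\epsilon^2x^{-1/2}$. Splitting at $y=v/4$, we also have
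\[
\int y^{-3/2}(v/u)^{1/2}dy\le C_0x^{-1/2},\qquad\int y^{-9/4}(v/u)^{5/4}dy\le\frac{C_0}x\le C_0\epsilon x^{-1/2}.
\]
By the Cauchy-Schwarz inequality, $M\le C+C_0\epsilon(M+CK)$. So $M\les1+K$ uniformly in $v_1$, and Lemma \ref{near} bounds $K$. Letting $T\to\infty$ we find, in the far zone,
\begin{equation}\label{first}
|Lw|\les x^{1/2}u^{-1/4}v^{-5/2},\qquad|w|\les u^{-5/4}(x/v)^{3/2}.
\end{equation}
In particular $W$ is bounded.

\subsection{The optimal rate}

Write $\Phi=S^2-1+(W+S)w$ in \eqref{diff}. We use \eqref{first} for the term $Pw\,Lw$ everywhere, and for all terms where $x\ge v/4$. This gives
\[
|\Lb\psi|\le Cv^{-4}u^{-5/4}+C_0\mathbf 1_{\{x\le v/4\}}\big(x^{-3}|Lw|+x^{-15/4}|w|\big).
\]
Now take $p=4$ and $q=0$. Lemma \ref{out} and integration along ingoing rays yield
\[
|\psi|\le Cv^{-4}+C_0(M+CK)\,\omega(v)\,x^{-3/4}.
\]
Again $M\les1+K$, and Lemma \ref{near} bounds $K$. Thus $n\les\tau^{-4}$ and $|\psi|\les v^{-4}$. Lemma \ref{out} gives the first two estimates in \eqref{rate}. The third follows from \eqref{wr} and from \eqref{diff} integrated along outgoing rays.

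\subsection{The leading term}

Inserting \eqref{rate} in \eqref{diff} gives
\begin{equation}\label{Lpsi}
|\Lb\psi|\les v^{-4}(u^{-2}+x^{-2}).
\end{equation}
As $v\to\infty$ at fixed $u$, we have $v^4\psi\to16\,\pa_\rho^2w|_{\rho=0}$. Hence $\kappa$ exists, and
\begin{equation}\label{NP}
\pa_\rho^2w|_{\rho=0}=\tfrac38\kappa+O(u^{-1}).
\end{equation}
Integrate \eqref{Lpsi} from a fixed cone $u=U$, and then let $U\to\infty$. We find $v^4\psi=6\kappa+O(x^{-1})+o(1)$ as $u\to\infty$, uniformly in the far zone.

The compactness argument of Lemma \ref{near}, with $\lambda_i=\tau_i^{-4}$, and Proposition \ref{Liou1} show that $\tau^4w\to\kappa\xi_S$ uniformly for bounded $r$. For large $r$ we integrate $\psi$ twice, using
\[
\int_0^x\frac{y^2\,dy}{(u+2y)^4}=\frac{x^3}{3uv^3},\qquad\int_0^x\frac{y\,dy}{(u+2y)^3}=\frac{x^2}{2uv^2}.
\]
The errors are estimated as in Lemma \ref{out}, with $q=\frac12$. We get
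\[
w=\frac{x^2}{u^2v^2}\big(\kappa+O(x^{-1/2})+o(1)\big).
\]
Since $\xi_S\sim x^2$, this proves Theorem \ref{th2}(1). \qed

\section{Decay towards the monopole}

We now suppose that $S=0$. Fix $p>0$ and an integer $k>p+1$. We shall take $X$ large, depending on $p$ and $W$. \emph{In this section constants do not depend on $X$ unless they are written $C_X$.}

Put $\Pi=W^2-\frac12W^4$ and $\cD=E-\frac12$. By \eqref{Bondi},
\begin{equation}\label{D}
\cD(\tau)=\int_{\Sigma_\tau}\big((\pa_\Sigma W)^2-P\Pi\big)dx=2\int_\tau^\infty(\dot\eta^2+\dot\zeta^2)\ge0 .
\end{equation}
Let $\nu=\sqrt3/2$. By Levinson's theorem, recalled in Appendix \ref{app}, each non-zero real solution of $y''+Py=0$ satisfies
\begin{equation}\label{osc}
y=c\sqrt x\,\big(\sin(\nu\log x+\vartheta)+o(1)\big)\qquad(x\to\infty)
\end{equation}
with $c\neq0$, and the corresponding formula holds for $y'$. Let $\xi$ be the solution which tends to $1$ at $-\infty$.

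\subsection{A virial identity}

Take $g=\rho/P$ in \eqref{I}, so that $g'=1-\frac1{r-1}$. Integration along $\Sigma_\tau$ gives
\begin{equation}\label{vir}
\dot I+\cD+\cG=\int_X^\infty\frac{\alpha^2}{r-1}\,dx,
\end{equation}
where
\[
I=2\int_X^\infty\frac rN\,\alpha^2dx,\qquad
\cG=\Big(\frac rN\alpha^2+\rho\Pi\Big)\Big|_{x=X}-\int_{-\infty}^X(\ab^2-P\Pi)\,dx .
\]
The point is that $\cG$, like $\cD$, is essentially positive. We measure the Cauchy data on $x=X$ by
\[
b^2(\tau)=\big(X^{-1}W^2+X\alpha^2+X\ab^2\big)\big|_{x=X}.
\]

\begin{lemma}\label{G}
There are $c>0$ and a function $R\ge0$ such that, for large $\tau$,
\[
\cG\ge c\,\eta^2-R,\qquad b^2\le C\eta^2+R,\qquad(\xi W'-\xi'W)^2|_{x=X}\le R .
\]
As $U\to\infty$, uniformly in $T\ge U$,
\[
\int_U^TR\le C_X\big(\cD(U/2)+e^{-U/8}\big)+o(1)\int_{U/2}^T\eta^2 .
\]
\end{lemma}

\begin{proof}
In the near zone put $z=W-\eta\xi$. Then $z=0$ on the horizon, and
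\[
L(N\pa_rz)=P(W^3-z)-2\dot\eta\xi',\qquad\alpha-\eta\xi'=2\dot\eta+\int_{-\infty}^xP(W^3-z)\,dy ,
\]
the integral being along $\Sigma_\tau$. Let $\|f\|$ be the $L^2(U/2,T)$ norm of $\min(1,e^{(\tau-U)/8})f$ at fixed $x$. We integrate the first equation along outgoing rays from $\Sigma_{U/2}$, where $\pa_rz$ is bounded. Between $y$ and $x$ on such a ray, $\tau$ changes by $2(x-y)$. Hence
\[
\|\pa_rz(x)\|\le C_Xe^{-U/16}+C_X\int_{-\infty}^xe^{-3(x-y)/4}\big(\|z(y)\|+\|W^3(y)\|+\|\dot\eta\|\big)dy .
\]
We have $|W^3|\le o(1)(|\eta|+|z|)$ and $\|z\|\le\int_1^r\|\pa_rz\|$. Gronwall's lemma in $r$ gives
\[
\|z\|+\|\pa_rz\|+\|\alpha-\eta\xi'\|\le C_X\big(\|\dot\eta\|+e^{-U/16}\big)+o(1)\|\eta\| .
\]
Consider $z^2+(\pa_rz)^2+(\alpha-\eta\xi')^2$. Let $R$ be a large constant $C_X$ times the sum of its value at $x=X$ and its integral in $r$ over the near zone. The bound on $\int R$ follows from \eqref{D}.

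If we replace $(W,\alpha,\ab)$ by $\eta\,(\xi,\xi',-\xi')$, the quadratic part of $\cG$ becomes
\[
\eta^2\Big(\frac rN\xi'^2+\rho\xi^2-\xi\xi'\Big)(X)\ge\frac{\eta^2}2\big(r\xi'^2+\rho\xi^2\big)(X).
\]
By \eqref{osc}, $r\xi'^2+\rho\xi^2$ lies between two positive constants for large $x$. The quartic terms are negligible, since $W\to0$. The pointwise inequalities now follow from Young's inequality.
\end{proof}

\subsection{Evolution in the $x$ direction}

The next lemma is a scale invariant small data estimate, with $x$ as the time variable.

\begin{lemma}\label{Str}
There is $\delta_0>0$ with the following property. Let $U+X\le T\le\infty$ and $\delta^2=\int_U^Tb^2\le\delta_0^2$. Let $\|\cdot\|$ be the $L^2$ norm at fixed $x\ge X$ over $U\le u\le T-2(x-X)$. Then
\[
\sup_xx^{-1/2}\|W\|\les\delta,\qquad\sup_xx^{-1/2}\|W^3\|+\int_X^\infty x^{-3/2}\|W^3\|\,dx\les\delta^3 .
\]
\end{lemma}

\begin{proof}
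We may assume $T<\infty$. For $\sigma\in\R$ put $\ell=x/(1+x|\sigma|)$. For a solution of $y''+(\sigma^2+P)y=0$, the values of $\ell|y'|^2+|y|^2/\ell$ at any two points of $[X,\infty)$ are comparable, uniformly in $\sigma$. Indeed, for $x\le1/|\sigma|$ we perturb \eqref{osc}, using $\int\sigma^2x\,dx\le1$. For $x\ge1/|\sigma|$ we perturb $y''+\sigma^2y=0$, using $\int P/|\sigma|\,dx\les1$.

Extend the Cauchy data on $x=X$ to all times, with $\int_\R b^2\les\delta^2$. Given $x_3>X$, let $\tilde W$ solve $(\pa_x^2-\pa_t^2+P)\tilde W=F$ with these data. Here $F=PW^3$ in the part $x\le x_3$ of the triangle of the statement, and $F=0$ elsewhere. Then $\tilde W=W$ in that part. Put $\Theta=\int_X^{x_3}x^{-3/2}\|W^3\|\,dx$. By Duhamel's formula, the Fourier transform of $\tilde W$ in $t$ is bounded by $\ell^{1/2}G(\sigma)$, where $\|G\|_{L^2}\les\delta+\Theta$. So $\|\tilde W\|_{L^2}\les x^{1/2}\|G\|_{L^2}$.

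Let $\mu=\min(x|\sigma|,1/(x|\sigma|))^{1/12}$. The Hausdorff-Young and H\"older inequalities give
\[
\|\tilde W\|_{L^6}\les\|\ell^{1/2}\mu^{-1}\|_{L^3}\|\mu G\|_{L^2}\les x^{1/6}\|\mu G\|_{L^2}.
\]
Since $\mu\le1$ and $\int_0^\infty\mu^2\,dx/x\les1$, we obtain $\Theta\les(\delta+\Theta)^3$. By continuity in $x_3$ we have $\Theta\les\delta^3$, and the lemma follows.
\end{proof}

\subsection{A Morawetz estimate at the monopole}

\begin{proposition}\label{Mor0}
We have $\int_1^\infty(\eta^2+\cD)\,d\tau<\infty$.
\end{proposition}

\begin{proof}
Let $U_0$ be large, depending on $X$. We claim that, for $x\ge X$ and $T\ge U_0$,
\[
\int_{U_0}^T(\Phi W)^2(u,x)\,du\les x\log^6x\,\Big(1+\int_{U_0}^{4T}b^2\Big).
\]
For $x\ge T$ this follows from $|W|\les\log x$. For $x\le T$, cover $[U_0,T]$ by adjacent intervals $[u_j,u_j+x]$, and put $\delta_j^2=\int_{u_j}^{u_j+3x}b^2$. The $j$th interval contributes $O(\delta_j^2\,x\log^6x)$. This follows from Lemma \ref{Str} if $\delta_j\le\delta_0$, and from $|W|\les\log x$ otherwise. Summing proves the claim.

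We integrate $\Lb\alpha=-P\Phi W$ from the cone $u=U_0$. Minkowski's inequality gives
\[
\int_{U_0}^T\alpha^2\,du\le C_Xx^{-3}+Cx^{-1/2}\Big(1+\int_{U_0}^{4T}b^2\Big).
\]
Put $B(T)=\int_{U_0}^T(\eta^2+\cD)$. By \eqref{vir} and Lemma \ref{G},
\[
B(T)\le C_X+\big(CX^{-1/2}+o(1)\big)B(4T)\le C_X+\tfrac18B(4T)
\]
if $X$, and then $U_0$, are large. Since $B(T)=O(T)$, iteration shows that $B$ is bounded.
\end{proof}

Put $\Lambda(U)^2=\int_U^\infty(\eta^2+\cD)$. As $\cD$ is nonincreasing, $U\cD(U)\le2\Lambda(U/2)^2$. By Lemma \ref{G} there is $U_1\ge X$ such that, for $U\ge U_1$, Lemma \ref{Str} applies on $[U,\infty)$ with
\begin{equation}\label{delta}
\delta\les\Lambda(U/4)+U^{-p}.
\end{equation}

\subsection{Estimates near null infinity}

\begin{lemma}\label{wave}
There is $0<\epsilon<1$, independent of $X$, with the following property. Suppose that $\Lambda(U)\le KU^{-p}$ for $1\le U\le T$, where $K\ge C_X$. Then
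\[
|W^{(j)}|\les Ku^{j-p}\qquad\text{for }0\le j\le k,\quad2U_1\le u\le T,\quad\rho\le\epsilon/u .
\]
\end{lemma}

\begin{proof}
By \eqref{D}, the oscillation of $\zeta$ on $[u/2,u]$ is $O(\Lambda(u/4))$. With Lemma \ref{mono}(1), this shows that $W$ is bounded on $\{\rho\le1/u\}$.

Let $\rho_0=\epsilon/u$. Put $z_j(u)=\sup_{\rho\le\rho_0}|W^{(j)}|$ and $z=\max_{j\le k}\rho_0^jz_j$. Let $\bar z(u)$ be the mean of $|W|$ over $\rho_0/2\le\rho\le\rho_0$. By interpolation,
\begin{equation}\label{interp}
z\les\bar z+\rho_0^kz_k .
\end{equation}
By the Gagliardo-Nirenberg inequalities, the right hand side of \eqref{hier} is $O(\rho_0^{1-j}z)$ for $j\le k$. The constants in these two bounds do not depend on $\epsilon$. Ingoing rays stay in $\{\rho\le\epsilon/u\}$ towards the past, and $P_\rho\ge0$ there. Hence
\[
z_k(u)\le z_k(U_1)+C\int_{U_1}^u\Big(\frac\epsilon s\,z_k(s)+\Big(\frac s\epsilon\Big)^{k-1}\bar z(s)\Big)ds .
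\]
We fix $\epsilon$ with $C\epsilon<\frac12$. By Lemma \ref{Str} and \eqref{delta}, $\int_U^{2U}\bar z\les KU^{1-p}$. Gronwall's lemma gives $z_k\les Ku^{k-p}$.

By \eqref{interp}, the mean of $z$ over $[u/2,u]$ is $O(Ku^{-p})$. So the claimed bounds hold on one cone in this interval. They propagate to $u$ by \eqref{hier} for $j\ge1$, and then by the bound on the oscillation of $\zeta$ for $j=0$.
\end{proof}

\subsection{A Liouville theorem in the light cone}

In the next statement $u=t-x$, and $Z^{(j)}$ is the $j$th derivative with respect to $\varrho=1/x$ at fixed $u$.

\begin{proposition}\label{Liou2}
Let $Z$ solve $\ddot Z-Z''-x^{-2}Z=0$ for $t>x>0$. Suppose that:
\begin{enumerate}
\item $\|Z(\cdot,x)\|_{L^2(u\ge\theta)}\le C_\theta\sqrt x$ for every $\theta>0$;
\item $|Z^{(j)}|\les u^{j-p}$ for $j\le k$, $u<1$ and $\varrho<\epsilon/u$;
\item for some $\xi_\infty=\sqrt x\sin(\nu\log x+\vartheta)$, we have $\xi_\infty Z'-\xi_\infty'Z\to0$ as $x\to0$, in the sense of distributions on $t>0$.
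\end{enumerate}
Then $Z=0$.
\end{proposition}

\begin{proof}
Differentiating the equation $j$ times gives
\begin{equation}\label{rec}
\big(2\pa_u+\varrho^2\pa_\varrho+2(j+1)\varrho\big)Z^{(j+1)}+(j^2+j+1)Z^{(j)}=0 .
\end{equation}
Extend $Z^{(k)}$ and $Z^{(k-1)}$ by zero to $u\le0$. By (2), the extensions satisfy $\pa_\varrho Z^{(k-1)}=Z^{(k)}$, and \eqref{rec} with $j=k-1$. Define extensions of $Z^{(k-2)},\dots,Z^{(0)}$ as distributions, successively, by \eqref{rec}. Differentiating \eqref{rec} and comparing with the relation for $j+1$ shows that $\pa_\varrho Z^{(j)}=Z^{(j+1)}$ at each step. So $Z$ extends to a solution on all of $x>0$, tempered in $t$ and supported in $u\ge0$.

For $\Re s\ge1$, the Laplace transform $\hat Z(s,x)$ in $t$ solves $\hat Z''+x^{-2}\hat Z=s^2\hat Z$. By (1) and (2) it grows at most polynomially in $x$. Hence
\[
\hat Z=G(s)\sqrt x\,K_{i\nu}(sx),
\]
where $K_{i\nu}$ is the modified Bessel function. Fix $x$ large and use $K_{i\nu}(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$. We see that $G$ is holomorphic and polynomially bounded.

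In the right half plane $|K_{i\nu}(z)|+|zK_{i\nu}'(z)|\les1+|z|$. Near $0$ we have $K_{i\nu}(z)=c\sin(\nu\log z+\vartheta_0)+O(z^2)$ with $c\ne0$ and $\vartheta_0$ real, and this expansion can be differentiated. As $x\to0$, the Wronskian in (3) therefore converges to the distribution supported in $t\ge0$ whose Laplace transform is
\[
c_1G(s)\sin(\nu\log s+\vartheta_0-\vartheta),\qquad c_1\neq0 .
\]
By (3) this distribution is supported at $t=0$, so its transform is a polynomial. It has infinitely many zeros on $(1,\infty)$. Hence $G=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th2}}

We claim that $U^p\Lambda(U)$ is bounded. If not, there are $U_n\to\infty$ such that $K_n:=U_n^p\Lambda(U_n)\to\infty$ and $\Lambda(U)\le K_nU^{-p}$ for $1\le U\le U_n$. Put
\[
\lambda_n=\Lambda(U_n)\to0,\qquad Z_n(t,x)=\lambda_n^{-1}W(U_nt,U_nx).
\]
For each $\theta>0$, Lemma \ref{Str} applies on $[\theta U_n,\infty)$ with $\delta\le C_\theta\lambda_n$. Lemma \ref{G} gives
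\begin{equation}\label{Rsmall}
\int_{\theta U_n}^\infty R=o(\lambda_n^2).
\end{equation}

\emph{Step 1. The limit vanishes.} A subsequence of $Z_n$ converges weakly in $L^2_{loc}(\{t>x>0\})$ to some $Z$, and $\lambda_n^2Z_n^3\to0$ in that space. So $Z$ satisfies the equation and hypothesis (1) of Proposition \ref{Liou2}. Lemma \ref{wave} gives (2).

To check (3), we may assume by \eqref{osc} that $\xi_n(x)=U_n^{-1/2}\xi(U_nx)$ converges in $C^1_{loc}(0,\infty)$ to a non-zero multiple of some $\xi_\infty$. Let $\varphi\in C_0^\infty(0,\infty)$ and $y_n(x)=\int Z_n\varphi\,dt$. Then
\[
(\xi_ny_n'-\xi_n'y_n)'=\xi_n\int\big(Z_n\ddot\varphi+U_n^2P(U_nx)\lambda_n^2Z_n^3\varphi\big)dt .
\]
At $x=X/U_n$ the Wronskian is $o(1)$, by Lemma \ref{G} and \eqref{Rsmall}. Integrate from there to a small fixed $x$. By Lemma \ref{Str}, the first term on the right contributes $O(x^2)$ and the second $O(\lambda_n^2)$. This proves (3), so $Z=0$.

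\emph{Step 2. Bounds for $\alpha$.} Let $\theta=\epsilon/20$. An ingoing ray with $v\ge U_n/2$ meets the cone $u=\theta U_n$ in the region of Lemma \ref{wave}, where $|\alpha|\les\lambda_nU_nv^{-2}$. Integrating $\Lb\alpha=P(W-W^3)$ from this cone and using Lemma \ref{Str}, we get
\begin{equation}\label{al}
\int_{U_n/2}^\infty\alpha^2\,du\les\frac{\lambda_n^2}x\qquad(x\ge X).
\end{equation}
We next show that
\begin{equation}\label{Ismall}
\frac1{U_n}\int_{U_n/2}^{U_n}I\,d\tau=o(\lambda_n^2).
\end{equation}
Use the rescaled variables, with $\varrho=U_n\rho$. On $\{\theta\le u\le1,\ 0\le\varrho\le\epsilon/u\}$, the functions $Z_n$ and $\pa_\varrho Z_n$ are bounded and equicontinuous, by Lemma \ref{wave}, \eqref{hier} with $j=1$, and \eqref{D}. So they tend to $0$ uniformly there. This settles the part $x\ge2/\epsilon$ of \eqref{Ismall}.

Let $m_n(x)$ be the sum of the $L^2$ norms of $Z_n$ and $LZ_n$ over $\{\theta\le u\le1,\ v\ge\frac12\}$ at fixed $x$. From a point of this set, follow either ray in the direction of increasing $x$. It stays in the set until it reaches $x=2/\epsilon$ or $u=\theta$, where $Z_n$ and $LZ_n$ tend to $0$. Hence, for each $\gamma>0$,
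\[
m_n(x)\le o(1)+C_\gamma\int_x^{2/\epsilon}m_n\qquad(\gamma\le x\le2/\epsilon).
\]
So $m_n\to0$ uniformly on $[\gamma,2/\epsilon]$. By \eqref{al}, the part $x\le\gamma$ contributes $O(\gamma\lambda_n^2)$ to \eqref{Ismall}. This proves \eqref{Ismall}.

\emph{Step 3. Conclusion.} Multiply \eqref{vir} by the function of $\tau$ which rises linearly from $0$ to $1$ on $[U_n/2,U_n]$ and is constant on either side. Integrate, and use $I\ge0$, Lemma \ref{G} and \eqref{Rsmall}--\eqref{Ismall}. We obtain
\[
\lambda_n^2\le CX^{-1}\lambda_n^2+o(\lambda_n^2).
\]
This is false if $X$ was chosen large enough, which proves the claim.

Lemma \ref{wave} now bounds $W$ and $W^{(1)}$ by $O(u^{1-p})$ for $\rho\le\epsilon/u$. On the rest of $\Sigma_\tau$, the $L^2(\tau,\infty)$ norm of $W$ at fixed $x$ is $O(\tau^{1/2-p})$, by Lemma \ref{Str} and the proof of Lemma \ref{G}. As $\dot W$ is bounded, $W=O(\tau^{(1-2p)/3})$ there. Since $p$ is arbitrary, $W$ decays faster than any power. By \eqref{transp}, so do $r^2\alpha$ and $\ab/N$. This proves Theorem \ref{th2}(2). It implies \eqref{rate}, because $v\les r\tau$. \qed

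\section{Proof of Theorem \ref{th3}}

Suppose that the data of $W$ equal $(1,0)$ for $|x|\ge x_4>0$. We add a small outgoing pulse far away, in order to change $W^{(2)}$ at null infinity; compare \cite[Section 1.1]{LO}.

\subsection{The pulse}

Fix a non-zero $g\in C_0^\infty(0,1)$ with $g\ge0$, and a small $\epsilon>0$. For a large integer $M$ let $\beta(x)=\epsilon g(x-M)$. We modify the data on $[M,M+1]$ by requiring that $W_M$ be close to $1$ and
\[
W_M(W_M^2-1)=2\beta'+V\beta,\qquad LW_M=P\beta\qquad(t=0).
\]
The perturbation is $O(\epsilon)$ in each Sobolev norm. By \eqref{YM}, $\Psi=0$ on $\{t=0,\ x\ge x_4\}$.

Consider $W_M$ in the region $\{t\ge0,\ -M-1\le u\le-x_4\}$. It equals $1$ where $v\le M$. Where $v\ge M$, $x$ is comparable to $v$. Make the bootstrap assumption $|W_M^{(2)}|\le1$ for $v\le v_1$. Then $W_M$ and $W_M^{(1)}$ vary by $O(1/M)$ along each outgoing ray, and \eqref{transp} gives $|W_M^{(2)}|\les\epsilon^2+1/M$. So the assumption holds for all $v_1$.

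At $\rho=0$, equation \eqref{hier} reads
\begin{equation}\label{scri}
2\pa_uW^{(2)}=3\Phi W^{(1)}.
\end{equation}
As $M\to\infty$, the value of $W_M^{(2)}$ at $u=-x_4$, $\rho=0$ therefore tends to
\[
\Gamma=-\frac32\lim_{M\to\infty}\int_M^{M+1}(W_M^2-1)(0,x)\,\beta\,dx=3\epsilon^3\int g\,g'^2+O(\epsilon^4).
\]
Thus $\Gamma\ne0$. The cubic term agrees with the Minkowski computation of \cite{BCR}.

\subsection{The effect at late times}

We have $W_M=W$ for $t\ge0$ and $v\le M$, and the energies are bounded. So the bounds of Lemma \ref{mono}, for $j\le2$, and those of Lemma \ref{bounds} are uniform in $M$. Consequently $W_M-W$ and $\pa_\rho(W_M-W)$ are $O(1/M)$ on bounded $u$-intervals in $u\ge-x_4$. In particular $E_M(\tau)\to E(\tau)$ for each $\tau$.

Now $E(\tau)\to0$, and each $E_M$ is nonincreasing. So $E_M(\tau)$ is arbitrarily small when $M$ and $\tau$ are large. It follows that, for large $M$, the solution $W_M$ has the same limit as $W$, and that the convergence is uniform in $M$.

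The upper bounds of Section \ref{sec:price} use only these uniform facts. They hold for all large $M$ at once, if the suprema there are also taken over the family. In Lemma \ref{near} one then selects a member of the family together with $\tau_i$. So \eqref{NP} is uniform in $M$.

By \eqref{scri}, $(W_M^{(2)}-W^{(2)})|_{\rho=0}\to\Gamma$ for each fixed $u\ge-x_4$. Hence $\kappa_M\to\kappa+\frac83\Gamma$. This is not zero if $\epsilon$ is small enough. \qed

\appendix
\section{Proof of Proposition \ref{stat}}\label{app}

We use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} in the following form. Let the constant matrix $A$ have distinct eigenvalues $\lambda_j$ with eigenvectors $e_j$, and let $B$ be continuous and integrable near $+\infty$. Then $y_s=(A+B(s))y$ has a basis of solutions $e^{\lambda_js}(e_j+o(1))$. We apply it with $\log r$ as the variable.

In the rest of this appendix, $s=\int_{-\infty}^x\sqrt P$, $\mu=\sqrt P$ and $g=\mu_s/\mu=-(P^{-1/2})'$. We compute
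\begin{equation}\label{convex}
(P^{-1/2})''=\rho^3(1-\tfrac34\rho)P^{-1/2}>0 .
\end{equation}
So $g$ is decreasing, and it tends to $-1$. The stationary equation is $S_{ss}+gS_s+S(1-S^2)=0$. The function $H=\frac12(S^2-1)^2-S_s^2$ satisfies $H_s=2gS_s^2$.

\emph{Proof of (1).} Where $|S|>1$, the function $|S|$ is strictly convex. It would then grow linearly in one direction, contradicting $S'\in L^2$. So $|S|\le1$ and $|S'|\le\min(N,\rho)$.

Thus $H$ is bounded, $S_s\in L^2$ near $+\infty$, and $S_s\to0$. Hence $S$ has a limit, which must be $0$ or $\pm1$. Since $H\le\frac12$ is eventually nonincreasing, the limit $0$ would force $S=0$. So we may assume that $S\to1$.

The maximum principle for $(1-S)''=PS(1+S)(1-S)$ gives $1-S=O(r^{-3/4})$, and so $S'=O(r^{-7/4})$. By \eqref{transp},
\[
P^2S_{\rho\rho}=-3\int_x^\infty P(S^2-1+2\rho)S'\,dy .
\]
This gives $S_{\rho\rho}=O(\rho^{-1/2})$, so $S_\rho$ has a limit at $\rho=0$. The same formula then shows that $S_{\rho\rho}$ has one.

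\emph{Proof of (2).} The solutions bounded at $-\infty$ form a line. Let $\xi\ne0$ be one of them. By Levinson's theorem, it suffices to exclude the case $\xi=O(\rho)$, $\xi'=O(\rho^2)$. Put $z=S_s$. By \eqref{convex},
\[
(S\xi'-S'\xi)'=2PS^3\xi,\qquad(\xi z'-\xi'z)'=\rho^3(1-\tfrac34\rho)\,z\xi .
\]
In the case considered, both Wronskians vanish at $\pm\infty$. Let $n<\infty$ be the number of zeros of $S$. We apply Sturm's comparison argument twice. By the first identity, $S$ changes sign in each component of $\{\xi\ne0\}$, so $\xi$ has fewer than $n$ zeros. By the second, $\xi$ changes sign in each component of $\{z\neq0\}$. By Rolle's theorem there are at least $n$ such components. This is a contradiction.

\emph{Proof of (3).} Suppose that $\tilde S_j\to S$ in $\cS$, with $\tilde S_j\ne S$. The difference $d_j=\tilde S_j-S$ solves
\[
d_j''=P(\tilde S_j^2+\tilde S_jS+S^2-1)d_j .
\]
The Volterra form of this equation shows that $d_j(-\infty)\ne0$, and that $d_j/d_j(-\infty)$ tends in $C^1_{loc}$ to a non-zero multiple of $\xi_S$. Fix a large $x_5$. For large $j$ we have $d_jd_j'>0$ at $x_5$, while $\tilde S_j(x_5)$ is close to $1$ and $H_j(x_5)$ is small.

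Beyond $x_5$, the function $H_j$ decreases to $0$. If $\tilde S_j$ crossed the interval $[\frac34,\frac78]$ there, then $|\pa_s\tilde S_j|$ would be bounded below during the crossing, and $H_j$ would drop by a fixed amount. So $\tilde S_j>\frac34$ beyond $x_5$. Then $|d_j|$ is convex and increasing there, hence unbounded, which is absurd.

\emph{Proof of (4).} A solution without zeros has $|S|$ concave and bounded, so it is constant. Let $S$ have a zero. Extend $S$ as a constant, and $\mu$ by zero, to $s\le0$. The energy of the translate $S(s-\sigma)$ is
\[
\cE_\sigma=\int_\R\mu(s+\sigma)\,(H+2S_s^2)(s)\,ds .
\]
An integration by parts gives
\[
\frac{d\cE_\sigma}{d\sigma}=2\int_{s>\max(0,-\sigma)}\mu(s+\sigma)\big(g(s+\sigma)-g(s)\big)S_s^2\,ds .
\]
As $g$ is decreasing, $\cE_\sigma\le\cE(S)$ for all $\sigma$. Choose a translate $\tilde S$ which vanishes at the only zero of $S_1$. The quotient $\tilde S/S_1$ is bounded, and Picone's identity gives
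\[
\cE(\tilde S)-\cE(S_1)=\int_\R\Big(S_1^2\big((\tilde S/S_1)'\big)^2+\frac P2(\tilde S^2-S_1^2)^2\Big)dx\ge0 .
\]
Hence $\cE(S)\ge E_*$. \qed

\end{document}
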